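\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\K}{\mathbb K}
\newcommand{\OOO}{\mathcal O}
\newcommand{\FFF}{\mathcal F}
\newcommand{\quot}{/\!\!/}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
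\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}
\newcommand{\sL}{\mathfrak{sl}}
\newcommand{\sP}{\mathfrak{sp}}
\newcommand{\sO}{\mathfrak{so}}
\newcommand{\name}[1]{\textsc{#1}}

\title{Degenerate $G$-varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Call an affine $G$-variety ``degenerate'' when the highest weights of its coordinate ring lie in one wall of the Weyl chamber. We classify the smooth degenerate varieties, in all dimensions, for $\SL_n$ ($n\geq5$), $\Sp_n$ ($n\geq6$) and $\Spin_n$ ($n\geq13$). Apart from three explicit families, they arise from the Gram map on vectors and covectors by a smooth base change followed by a free quotient. A similar description holds for normal varieties under a stronger condition on the weights.

The classification covers every smooth affine $\SL_n$-variety of dimension $<\lfloor n^2/2\rfloor$, and this bound is optimal. It extends a theorem of Kraft, Regeta and Zimmermann, which treats dimension $<2n-2$.
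\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

We work over an algebraically closed field $\K$ of characteristic zero. Let $X$ be a smooth irreducible affine variety with a nontrivial action of $\SL_n$, $n\geq5$. \name{Kraft}, \name{Regeta} and \name{Zimmermann} proved that if $\dim X<2n-2$, then $X$ is a vector bundle over its quotient, with fiber $\K^n$ or the dual. They obtained the same result for $\Sp_n$, $n\geq6$, in dimension $<2n-4$ \cite[Theorems~1.1 and~1.2]{KRZ}. At these bounds closed orbits of positive dimension appear. We determine what replaces the vector bundle, up to a dimension which is quadratic in $n$.

Put $V:=\K^n$ and $l:=\lfloor n/2\rfloor$. Throughout, $G$ is one of the groups
\[
\SL(V)\ \ (n\geq5),\qquad \Sp(V)\ \ (n\geq6\text{ even}),\qquad \Spin(V)\ \ (n\geq13).
\]
We refer to the last two as the \emph{self-dual cases}. An irreducible affine $G$-variety $X$ is \emph{degenerate} if some fundamental weight is \emph{missing}, i.e.\ has coefficient zero in every highest weight of $\OOO(X)$. Equivalently, a maximal unipotent subgroup does not act generically freely (Lemma~\ref{local.lem}).

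The main examples are built as follows. A \emph{type} is a pair $(p,q)$ of non-negative integers with $r:=n-p-q\geq2$. In the self-dual cases we require $p=q$, and for $\Spin_n$ also $r\geq3$. Set
\[
M:=V^p\oplus(V^\vee)^q,\ \ \Gamma:=\GL_p\times\GL_q\ \text{ for }\SL_n,\qquad M:=V^p,\ \ \Gamma:=\GL_p\ \text{ otherwise}.
\]
The Gram matrix defines a $\Gamma$-equivariant morphism $\pi\colon M\to Q$. Here $Q$ is the space of all bilinear forms on $\K^p\times\K^q$ for $\SL_n$, of alternating forms for $\Sp_n$, and of symmetric forms for $\Spin_n$. To an irreducible affine $\Gamma$-variety $Z$ with an equivariant morphism $\beta\colon Z\to Q$ we attach the $G$-variety
\[
X(Z):=(M\times_QZ)\quot\Gamma .
\]
We call $(Z,\beta)$ \emph{admissible} if $\beta$ is smooth and every stabilizer $\Gamma_z$ acts faithfully on $\K^p/\ker\beta(z)$, where $\ker$ is the left kernel. This condition does not involve $n$.

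\begin{thm}\label{main1}
A smooth irreducible affine $G$-variety is degenerate if and only if it is isomorphic to one of the following.
\begin{enumerate}
\item[(A)] A variety $X(Z)$ with $(Z,\beta)$ admissible. Here $\Gamma$ acts freely on $M\times_QZ$.
\item[(B)] For $G=\SL_{2l+1}$, a $G$-vector bundle with fiber $\Lambda^2V$ or $\Lambda^2V^\vee$ over a smooth affine base with trivial action.
\item[(C)] For $G=\SL_{2l}$, a Pfaffian variety $X(Y,Y_+,Y_-)$. It is given by a smooth affine $\mu_l$-variety $Y$ with two disjoint divisors of fixed points, see Section~\ref{pfaff.sec}.
\item[(D)] A bundle $G\times^{\Norm_G(N)}Y$, where $Y$ is a smooth affine $\Norm_G(N)/N$-variety. Here either $N=\Sp_l\times\Sp_l\subset\Sp_{2l}$ with $l$ even, or $N=\SL_l$ is the derived group of a Levi subgroup of $\Spin_{2l}$.
\end{enumerate}
The four cases exclude each other. The variety determines the type and the pair $(Z,\beta)$ in \textup{(A)}, and the data in the other cases, up to isomorphism.
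\end{thm}

If $\Gamma$ acts freely on $Z$, then $X(Z)$ is cut out by the quadratic equations $\pi=\beta$ in a $G$-vector bundle with fiber $M$ over $Z/\Gamma$. The vector bundles of \cite{KRZ} are the cases $M=V$ and $M=V^\vee$ with $Q=0$. The orbit $\SL_n/\GL_{n-1}$ has type $(1,1)$, with $Z=\K^*\subset Q=\K$.

\begin{thm}\label{main2}
Let $e_G$ be as in Table~\ref{bounds.tab}. Every smooth irreducible affine $G$-variety of dimension $<e_G$ is degenerate, and so appears in Theorem~\ref{main1}. The bound is optimal: for the subgroup $H$ in the table, $G/H$ has dimension $e_G$ and is not degenerate.
\end{thm}

\begin{table}[ht]
\begin{tabular}{c|c|c|c}
$G$ & bound in \cite{KRZ} & $e_G$ & $H$\\ \hline\hline
$\SL_n$ & $2n-2$ & $\lfloor n^2/2\rfloor$ & $\mathrm S(\GL_l\times\GL_{n-l})$\\ \hline
$\Sp_{2l}$ & $4l-4$ & $l(l+1)$ & $\GL_l$\\ \hline
$\Spin_n$ & -- & $\lceil n^2/4\rceil-1$ & $\Spin_k\cdot\Spin_{n-k}$, \ $k=\lceil n/2\rceil-1$
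\end{tabular}
\medskip
\caption{The optimal bounds $e_G$.}\label{bounds.tab}
\end{table}

In the first range beyond \cite{KRZ} the answer is short.

\begin{cor}\label{main.cor}
Let $X$ be a smooth irreducible affine $\SL_n$-variety of dimension $<3n-3$, where $n\geq7$. Then $X$ is an $\SL_n$-vector bundle over $X\quot\SL_n$ with fiber $V^s$ or $(V^\vee)^s$, $s\leq2$, or
\[
X\simeq\{(v,f,z)\in V\times V^\vee\times Z\mid f(v)=\beta(z)\}/(\K^*)^2
\]
for a unique admissible pair $(Z,\beta)$ of type $(1,1)$.
\end{cor}

The construction $X(Z)$ also describes singular varieties. In type $(1,0)$ it reads $V\times^{\K^*}Z$, which is the formula of \cite[Theorem~1.3]{KRZ} for the weight $\omega_1$.

\begin{thm}\label{main3}
For a normal irreducible affine $G$-variety $X$ the following are equivalent.
\begin{enumerate}
\item[(i)] $X\simeq X(Z)$ for some pair $(Z,\beta)$, where $r\geq3$ if $G=\SL_n$.
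\item[(ii)] The missing weights include two consecutive fundamental weights if $G=\SL_n$, the weight $\omega_l$ if $G=\Sp_n$, and all spin weights if $G=\Spin_n$.
\end{enumerate}
For $\SL_n$ these conditions hold whenever $\dim X\leq\lfloor(n-1)^2/2\rfloor$.
\end{thm}

Theorem~\ref{main3} is proved in Section~\ref{normal.sec}. The other results are proved in Section~\ref{comp.sec}, using the global constructions of Section~\ref{smooth.sec}. We do not treat the exceptional groups or the omitted small values of $n$. Further families occur there: the half-spin module of $\Spin_{12}$ has dimension $32<35$ and is none of (A)--(D).

Several ideas come from earlier work. For compact classical groups, \name{W.-C.} and \name{W.-Y.~Hsiang} \cite{HH} found that isotropy groups in low dimension contain a large classical factor. The description of an action as a pullback of a linear model is taken from the theory of multiaxial manifolds, see \name{Davis} \cite{Da}. In that theory the isotropy groups are exactly the standard classical subgroups; the quotient by $\Gamma$ allows for larger ones. Our trace computation adapts the index method of \name{Andreev}, \name{Vinberg} and \name{Elashvili} \cite{AVE}. By \cite{Pa}, an affine homogeneous space $G/H$ is degenerate exactly when the generic stabilizer of $\fh$ on $\fg/\fh$ is non-abelian, and these pairs were listed by \name{Benoist} and \name{Kobayashi} \cite{BK}. Other classifications assume that $X$ is spherical \cite{KVS}, that the quotient is a curve \cite{KS,Ar}, or that the orbits are spherical \cite{La}.

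\section{The linear model}

Choose a basis $e_1,\dots,e_n$ of $V$ in which the invariant form, if there is one, is antidiagonal. Let $B=TU$ be the upper triangular Borel subgroup of $G$. In the self-dual cases we identify $V^\vee$ with $V$, take all decompositions of $V$ to be orthogonal, and omit the summands that involve covectors. For $V=V'\oplus V''$ we write $G(V')\subset G$ for $\SL(V')$, $\Sp(V')$ or $\Spin(V')$. For two modules, $R\approx R'$ means that they are isomorphic up to trivial summands.

\subsection{Vectors and covectors}
Fix a type $(p,q)$. A point $u\in M$ is a pair of linear maps $a\colon\K^p\to V$ and $b\colon\K^q\to V^\vee$, with $b=a$ in the self-dual cases. Put $C_u:=(\im b)^\perp\subset V$ and $D_u:=(\im a)^\perp\subset V^\vee$. For our three groups the Lie algebra of the stabilizer is
\begin{equation}\label{stab.eq}
\fg_u=(C_u\otimes D_u)\cap\sL(V),\qquad \fg_u=S^2C_u,\qquad \fg_u=\Lambda^2C_u .
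\end{equation}
Let $M^\circ\subset M$ be the open set where $a$ and $b$ are injective. Then $u\mapsto(C_u,D_u)$ is a principal $\Gamma$-bundle $M^\circ\to\Gr$, where $\Gr$ is a Grassmannian or a product of two.

\begin{lem}\label{model.lem}\strut
\begin{enumerate}
\item The morphism $\pi$ is the algebraic quotient by $G$, and all stabilizers $G_u$ are connected. The restriction $M^\circ\to Q$ is smooth, has a section $\sigma$, and its fibers are $G$-orbits.
\item The orbit $Gu$ is closed if and only if $G_u$ is reductive, and if and only if $V=C_u\oplus\im a$. In that case $G_u=G(C_u)$, $\dim C_u>n/2$, and $\ker a$, $\ker b$ are the two kernels of $\pi(u)$.
\item The morphism $\pi$ is flat with Cohen--Macaulay fibers. In every fiber the complement of $M^\circ$ has codimension $\geq2$.
\item If $u,u'\in M^\circ$ and $\fg_{u'}$ normalizes $\fg_u$, then $u$ and $u'$ have the same image in $\Gr$.
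\end{enumerate}
\end{lem}

\begin{proof}
(1) For $\SL_n$, a section sends $(c_{ij})$ to the vectors $e_i+\sum_jc_{ij}e_{n+1-j}$ and the covectors $e_{n+1-j}^\vee$. In the self-dual cases take $e_i+\frac12\sum_jc_{ij}e_{n+1-j}$, where $(e_{n+1-j},e_j)=1$ for $j\leq p$. So $\pi$ is onto. As $p,q<n$, it is the quotient by the first fundamental theorem of invariant theory. Its differential is surjective on $M^\circ$.

By Witt's theorem the fibers of $M^\circ\to Q$ are orbits of $\GL(V)$, $\Sp(V)$ or $\mathrm O(V)$. For any $u\in M$ the pairing of $C_u$ with $D_u$ has rank $t\geq r$. The stabilizer of $u$ in the group just named is an extension of $\GL_t$, $\Sp_t$ or $\mathrm O_t$ by a unipotent group, compatibly with determinants. Hence $G$ is transitive on these fibers, and $G_u$ is connected.

(2) The unipotent group above is trivial exactly when the pairing of $C_u$ with $D_u$ is perfect, i.e.\ when $V=C_u\oplus\im a$. The last assertions follow from this equality, since then $\dim\im a\leq\min(p,q)<n/2$. By Witt's theorem such points form a single orbit in each fiber of $\pi$. It is the closed one, because closed orbits have reductive stabilizers.

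(3) The locus in $\pi^{-1}(0)$ where $a$ has rank $i$ and $b$ has rank $j$ has dimension
\[
i(n-i+p)+j(n-i-j+q),\qquad i(n-i+p)-\tbinom i2,\qquad i(n-i+p)-\tbinom{i+1}2
\]
for the three groups. This equals $\dim M-\dim Q$ for maximal ranks, and it drops by at least $r+1$ when a rank drops by one. Since $\pi$ is homogeneous, no fiber of $\pi$, or of its restriction to $M\setminus M^\circ$, has larger dimension than the fiber over $0$. Thus all fibers are complete intersections, and the claims follow.

(4) The subspace $C_u=\fg_uV$ is stable under $\fg_{u'}$, and the pairing of $C_u$ with $D_{u'}$ has rank $\geq r\geq2$. Let $v\in C_{u'}$. For $\SL_n$ choose $f\in D_{u'}$ with $f(v)=0$ and $f(C_u)\neq0$. Then $v\otimes f\in\fg_{u'}$ maps $C_u$ onto $\K v$. In the self-dual cases choose $c\in C_u$ and $w\in C_{u'}$ with $(v,c)=0$ and $(w,c)=1$. Then the product of $v$ and $w$ lies in $\fg_{u'}$ and maps $c$ to $\pm v$. Hence $v\in C_u$, and so $C_{u'}=C_u$. Dually $D_{u'}=D_u$.
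\end{proof}

\subsection{The varieties $X(Z)$}
Let $V_r$ be the span of $e_{q+1},\dots,e_{n-p}$, and put $K=K_{p,q}:=G(V_r)$. In the Bourbaki numbering, the simple roots of $K$ are the $\alpha_i$ with $q<i<n-p$ for $\SL_n$, and with $p<i\leq l$ otherwise.

\begin{prop}\label{XZ.prop}
Let $Z$ be an irreducible affine $\Gamma$-variety and $\beta\colon Z\to Q$ an equivariant morphism.
\begin{enumerate}
\item $M\times_QZ$ is an irreducible variety with $G$-quotient $Z$, and $\OOO(M\times_QZ)=\OOO(M^\circ\times_QZ)$.
\item If $\alpha_i$ is a root of $K$, then $\omega_i$ is missing for $X(Z)$. So $X(Z)$ is degenerate.
\item Let $\beta$ be smooth. Then $(Z,\beta)$ is admissible if and only if $\Gamma$ acts freely on $M\times_QZ$. In that case $M\times_QZ\to X(Z)$ is a principal $\Gamma$-bundle and $X(Z)$ is smooth.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By Lemma~\ref{model.lem}(3) the scheme $M\times_QZ$ has depth $\geq2$ outside $M^\circ\times_QZ$, so both have the same functions. The latter is smooth over $Z$ with irreducible fibers, hence an irreducible variety. Finally, algebraic quotients commute with base change.

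(2) The module $\OOO(M\times_QZ)$ is a quotient of $\OOO(M)\otimes\OOO(Z)$, so it suffices to treat $M$. For general $u$, the last $p$ coordinates of the vectors and the first $q$ coordinates of the covectors form invertible matrices. An element of $U$ then clears all coordinates in $V_r$ and $V_r^\vee$. Thus $UM^K$ is dense in $M$. A highest weight vector of $\OOO(M)$ is therefore nonzero on $M^K$, and its weight is trivial on $T\cap K$.

(3) Since $\ker a\subset\ker\pi(u)$, the group $\Gamma_u$ acts trivially on $\K^p/\ker\pi(u)$. So admissibility implies freeness. Conversely, let $\gamma\in\Gamma_z$ act trivially on $\K^p/\ker\beta(z)$. It also acts trivially on the dual space, which is $\K^q$ modulo the right kernel. By Lemma~\ref{model.lem}(2) it fixes $(u,z)$ for $u$ in the closed orbit of $\pi^{-1}(\beta(z))$. The last claim holds because $M\times_QZ$ is smooth and a free action of a reductive group on an affine variety defines a principal bundle \cite{Lu}.
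\end{proof}

\section{Degenerate $G$-varieties}

\subsection{Local structure}\label{local.sec}
Let $X$ be an irreducible affine $G$-variety. Let $P=L\ltimes U_P\supset B$ be the parabolic subgroup such that the simple roots of $L\supset T$ correspond to the missing weights. Multiplying highest weight vectors, we find one, say $f\in\OOO(X)$, such that $P$ is the stabilizer of $\K f$. The Local Structure Theorem \cite{BLV} gives a closed $L$-stable subvariety $S\subset X_f$ such that the action map
\[
U_P\times S\longrightarrow X_f
\]
is an isomorphism. Let $L_0$ be the kernel of the action of $L$ on $S$. It is a reductive group.

\begin{lem}\label{local.lem}
We have $(L,L)\subset L_0$, and a general $B$-orbit has dimension $\dim U_P+\dim L/L_0$. The variety $X$ is degenerate if and only if $U$ does not act generically freely. This is the case if all $G$-orbits have dimension $\leq\dim U$.
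\end{lem}

\begin{proof}
The highest weights of the $L$-module $\OOO(S)=\OOO(X_f)^{U_P}$ are differences of highest weights of $\OOO(X)$, hence characters of $L$. So $L$ acts on $S$ through a torus, which gives the first sentence. The second follows because $U\cap L$ is the stabilizer in $U$ of each point of $S$. If $L\neq G$, then $f$ has nonzero weight and $L_0\neq L$. For $L=T$ a general $B$-orbit thus has dimension $>\dim U$.
\end{proof}

\subsection{The structure of normal varieties}\label{normal.sec}

\begin{proof}[Proof of Theorem~\ref{main3}]
Proposition~\ref{XZ.prop}(2) shows that (i) implies (ii). Assume (ii). Then there is a type $(p,q)$, with $r\geq3$ for $\SL_n$, such that $K=K_{p,q}$ is a normal subgroup of $L$.

\smallskip
(a) \emph{For $s\in S$, the Lie algebra $\fg_s$ has an ideal $\fg_u$ with $u\in M^\circ$.} We have $K\subset G_s$, and the $K$-module $\fg/\fg_s$ lies between $\fu_P$ and $T_sX=\fu_P\oplus T_sS$. Hence $\fg/\fg_s\approx\fu_P\approx M$. Write $V=V_r\oplus V_0$. For $\SL_n$ we have
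\[
\fg=\fk\oplus(V_r\otimes V_0^\vee)\oplus(V_0\otimes V_r^\vee)\oplus\fg^K .
\]
As $r\geq3$, the modules $V_r$ and $V_r^\vee$ are not isomorphic. Therefore
\[
\fg_s=\fk\oplus(V_r\otimes D_0)\oplus(C_0\otimes V_r^\vee)\oplus\fg_s^K ,
\]
where $D_0\subset V_0^\vee$ has codimension $p$ and $C_0\subset V_0$ has codimension $q$. In the self-dual cases we get in the same way $\fg_s=\fk\oplus(V_r\otimes C_0)\oplus\fg_s^K$, with $C_0=D_0$ of codimension $p$. The summands other than $\fg_s^K$ are stable under $\fg_s^K$. They generate the algebra \eqref{stab.eq} with $C_u=V_r\oplus C_0$ and $D_u=V_r^\vee\oplus D_0$. This proves (a).

\smallskip
(b) The set $GS$ is dense and open. For $x\in GS$ there is, by (a) and Lemma~\ref{model.lem}(4), exactly one point of $\Gr$ whose algebra \eqref{stab.eq} is an ideal of $\fg_x$. This correspondence is constructible, so in characteristic zero it defines an equivariant rational map $X\dashrightarrow\Gr$. Let $\hat X\subset\Gr\times X$ be the closure of its graph, and let $R\subset M^\circ\times X$ be the preimage of $\hat X$. Then $R$ is an irreducible $G\times\Gamma$-variety. Since $\hat X\to X$ is proper and birational and $X$ is normal,
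\[
\OOO(X)=\OOO(\hat X)=\OOO(R)^\Gamma .
\]
The $\fg_u$ form a vector bundle over $M^\circ$, so $\fg_u\subset\fg_x$ holds for all $(u,x)\in R$. As $G_u$ is connected, we get $G_u\subset G_x$.

\smallskip
(c) Let $Z\subset Q\times X$ be the scheme-theoretic preimage of $R$ under $\sigma\times\mathrm{id}$, and let $\beta\colon Z\to Q$ be the projection. Then $Z$ is affine. For $z=(c,x)\in Z$ consider
\[
G\times Z\to R,\ \ (g,z)\mapsto(g\sigma(c),gx),\qquad G\times Z\to M^\circ\times_QZ,\ \ (g,z)\mapsto(g\sigma(c),z).
\]
Both maps are base changes of $G\times Q\to M^\circ$, $(g,c)\mapsto g\sigma(c)$, which is smooth and surjective with irreducible fibers. The first map therefore shows that $Z$ is reduced and irreducible. Because $G_{\sigma(c)}\subset G_x$, the two maps define the same reduced equivalence relation on $G\times Z$. Hence $R\simeq M^\circ\times_QZ$ over $M^\circ$.

By Proposition~\ref{XZ.prop}(1), $\OOO(R)=\OOO(M\times_QZ)$ and $\OOO(R)^G=\OOO(Z)$. The second equality gives a $\Gamma$-action on $Z$ for which $\beta$ and the first equality are equivariant. Thus $X\simeq X(Z)$.

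\smallskip
Finally, if (ii) fails for $\SL_n$, then the blocks of $L$ have size $\leq2$. So $\dim X>\dim U_P\geq\binom n2-l=\lfloor(n-1)^2/2\rfloor$.
\end{proof}

\section{Smooth $G$-varieties}\label{smooth.sec}

From now on $X$ is a smooth irreducible affine $G$-variety.

\subsection{Special closed orbits}\label{special.sec}
A $G$-morphism $X'\to X$ of affine varieties is \emph{excellent} if it is the base change of an \'etale morphism $X'\quot G\to X\quot G$. Such a morphism preserves stabilizers, tangent representations and closed orbits. If $X'$ is irreducible, then $\OOO(X)$ and $\OOO(X')$ have the same highest weights, because isotypic components are torsion free over the invariants. We use two results of \name{Luna} \cite{Lu}.

\smallskip\noindent
\emph{Fundamental Lemma.} Suppose that a $G$-morphism of smooth affine varieties is \'etale along a closed orbit and maps it injectively onto a closed orbit. Then it is excellent on a saturated neighborhood of that orbit.

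\smallskip\noindent
\emph{Slice Theorem.} Let $Gx$ be closed, $H:=G_x$ and $W:=T_xX/T_xGx$. Then there is an irreducible affine $G$-variety $X'$ with excellent morphisms $X\leftarrow X'\to G\times^HW$ which send one point to $x$ and to $[e,0]$.

\smallskip
We call $G\times^HW$ the \emph{local model} at $x$.

\begin{defn}
The closed orbit $Gx$ is \emph{special} if it belongs to one of the following classes.
\begin{enumerate}
\item[(A)] $H$ has a normal subgroup $N=G(V')$, where $V=V'\oplus V''$ and $\dim V'>n/2$, and there is a type $(p,q)$ such that $T_xX\approx M$ as $N$-modules.
\item[(B)] $G=\SL_{2l+1}$, $H=G$, and $W\approx\Lambda^2V$ or $W\approx\Lambda^2V^\vee$.
\item[(C)] $G=\SL_{2l}$. Either $H=G$ and $W$ is as in (B), or $H^\circ=\Sp_{2l}$ acts trivially on $W$.
\item[(D)] $(H^\circ,H^\circ)$ is a subgroup $N$ as in Theorem~\ref{main1}(D), and it acts trivially on $W$.
\end{enumerate}
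The \emph{kind} of the orbit is its class, together with the type in (A), the module in (B), and the conjugacy class of $N$ in (D).
\end{defn}

Two subgroups of the form $G(V')$ with $\dim V'>n/2$ never commute. So $H^\circ$ has at most one such normal subgroup, and it is then normal in $H$. It follows that a special orbit has only one kind.

Consider class (A) and put $k:=\dim V''$. As an $N$-module, $\fg/\fh\approx V'^k\oplus(V'^\vee)^k$. The condition on $T_xX$ therefore says that, as an $H$-module,
\[
W=\Hom(E,V')\oplus\Hom(F,V'^\vee)\oplus W^N,
\]
where $E$ and $F$ are $H/N$-modules of dimensions $p-k$ and $q-k$. Identify $V''\oplus E$ with $\K^p$ and $V''^\vee\oplus F$ with $\K^q$. This gives a homomorphism $\rho\colon H\to\Gamma$, trivial on $N$, and a map
\[
u\colon W\to M,\qquad (a,b,w_0)\mapsto(\mathrm{id}_{V''}\oplus a,\ \mathrm{id}_{V''^\vee}\oplus b).
\]
For $h\in H$ and $w\in W$ we have
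\begin{equation}\label{uw.eq}
u(hw)=(h,\rho(h))\,u(w),\qquad G_{u(w)}=N_w .
\end{equation}

\begin{lem}\label{open.lem}
If $Gx$ is special, then all closed orbits of $G\times^HW$ are special of the same kind. If all closed orbits of $X$ are special, then they are all of the same kind.
\end{lem}

\begin{proof}
Let the orbit of $[e,w]$ be closed. In class (A), the group $N_w=G_{u(w)}$ is normal in the reductive group $H_w$. By Lemma~\ref{model.lem}(2) it has the required form. As an $N_w$-module the tangent space is $\fg/\fh\oplus W\approx M$.

For odd $n$ the only closed orbit in $\Lambda^2V$ is $0$. For even $n$ the other closed orbits are the hypersurfaces $\{\Pf=c\}$, $c\neq0$, which have stabilizer $\Sp_n$ and trivial slice. The same holds for $\Lambda^2V^\vee$, and the remaining cases are clear.

By the Slice Theorem each kind now defines an open subset of the connected variety $X\quot G$. This gives the second claim.
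\end{proof}

\subsection{Varieties of class (A)}
A \emph{framing} of $X$ of type $(p,q)$ is a $G$-equivariant principal $\Gamma$-bundle $\tilde X\to X$, together with a smooth $G\times\Gamma$-morphism $\varphi\colon\tilde X\to M$, such that $G_y=G_{\varphi(y)}$ for all $y\in\tilde X$. Framings pull back along excellent morphisms. If $y$ lies over $x\in X$, then $G_y$ is normal in $G_x$, being the kernel of the action on the fiber over $x$.

\begin{lem}\label{framing.lem}
Two framings of $X$ of the same type are uniquely isomorphic. If all closed orbits are of class \textup{(A)} and type $(p,q)$, then a framing of this type exists.
\end{lem}

\begin{proof}
Let $X^\circ\subset X$ be the image of $\varphi^{-1}(M^\circ)$. Its complement has codimension $\geq2$, because $\varphi$ is smooth. Over $X^\circ$ the framing is the pullback of $M^\circ\to\Gr$ along a morphism $X^\circ\to\Gr$. For two framings these morphisms agree where both are defined, by Lemma~\ref{model.lem}(4). So the framings are uniquely isomorphic outside codimension $2$. The isomorphism extends, as the total spaces are smooth and affine.

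By uniqueness, \'etale descent and the Slice Theorem, it now suffices to construct a framing on a saturated neighborhood of $[e,0]$ in each local model. Embed $H$ in $G\times\Gamma$ by $h\mapsto(h,\rho(h))$, and set
\[
\tilde X:=(G\times\Gamma)\times^HW,\qquad \varphi[g,\gamma,w]:=(g,\gamma)\,u(w).
\]
For $y=[e,e,w]$ we have $G_y\subset G_{u(w)}=N_w\subset G_y$ by \eqref{uw.eq}. The differential of $\varphi$ at $[e,e,0]$ is onto. Indeed, the summands of
\[
\Hom(\K^p,V)=\Hom(\K^p,V'')\oplus\Hom(V'',V')\oplus\Hom(E,V')
\]
lie in the images of $\Lie\Gamma$, $\fg$ and $W$, respectively, and likewise for the covectors. The locus where $\varphi$ is not smooth is thus the preimage of a closed $G$-stable subset of $G\times^HW$ that misses the closed orbit of $[e,0]$. An invariant function separates the two.
\end{proof}

\begin{prop}\label{A.prop}
All closed orbits of $X$ are of class \textup{(A)} and type $(p,q)$ if and only if $X\simeq X(Z)$ for an admissible pair $(Z,\beta)$ of this type. The pair is unique up to isomorphism.
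\end{prop}

\begin{proof}
If $(Z,\beta)$ is admissible, then $\tilde X:=M\times_QZ$ is a framing of $X(Z)$ with $\tilde X\quot G=Z$, by Proposition~\ref{XZ.prop}. So uniqueness follows from Lemma~\ref{framing.lem}. Let $y=(u,z)$ lie over a point $x$ with closed orbit. Then $G_u$ is normal in $G_x$, hence reductive, hence of the form $G(V')$ with $\dim V'>n/2$. As $G_u$-modules, $T_xX\approx T_y\tilde X\approx M$. Thus $Gx$ is of class (A) and type $(p,q)$.

Conversely, let $(\tilde X,\varphi)$ be the framing given by Lemma~\ref{framing.lem}. Put $Z:=\tilde X\quot G$, and let $\beta\colon Z\to Q$ be induced by $\varphi$. By Proposition~\ref{XZ.prop}(3) we only have to show that $\beta$ is smooth and that $\tilde X\to M\times_QZ$ is an isomorphism. Both claims are local on $Z$.

Let $Gy\subset\tilde X$ be closed, and put $u:=\varphi(y)$. Then $G_u=G_y$ is reductive, so $Gu$ is closed. The group $G_u$ acts trivially on the smooth fiber $\Phi:=\varphi^{-1}(u)$. Hence the closed subvariety $\varphi^{-1}(Gu)$ is isomorphic to $Gu\times\Phi$, and $\OOO(\tilde X)^G\to\OOO(\Phi)$ is onto. Choose invariants $f=(f_1,\dots,f_d)$ which restrict to local coordinates on $\Phi$ at $y$. The Fundamental Lemma applies to $(\varphi,f)\colon\tilde X\to M\times\K^d$. So near the image of $y$ the map $(\beta,f)\colon Z\to Q\times\K^d$ is \'etale, and $\tilde X=M\times_QZ$ there.
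\end{proof}

\subsection{Pfaffian varieties}\label{pfaff.sec}
Let $G=\SL_{2l}$ and $O:=\{\eta\in\Lambda^2V\mid\Pf\eta=1\}$. Fix $\eta_0\in O$ and put $N:=G_{\eta_0}\simeq\Sp_{2l}$, so that $O=G/N$. The action on $\K\eta_0$ identifies $\Norm_G(N)/N$ with the group $\mu_l$ of $l$-th roots of unity. Let $\FFF_i^\pm\subset\OOO(O)$ be the space of polynomials of degree $\leq i$ in the entries of the matrix $\eta^{\pm1}$. Both filtrations are exhaustive.

A \emph{Pfaffian triple} $(Y,Y_+,Y_-)$ consists of a smooth affine $\mu_l$-variety $Y$ with $Y/\mu_l$ irreducible, and of two disjoint, possibly empty, smooth divisors $Y_\pm\subset Y^{\mu_l}$. We require that $\zeta\in\mu_l$ acts on the normal bundle of $Y_\pm$ by $\zeta^{\pm1}$. Let $I_\pm$ be the ideal of $Y_\pm$, and let $\mu_l$ act on $O\times Y$ by $\zeta(\eta,y)=(\zeta^{-1}\eta,\zeta y)$. Define
\[
X(Y,Y_+,Y_-):=\Spec A,\qquad A:=\Big(\sum_{i,j\geq0}(\FFF_i^+\cap\FFF_j^-)\otimes I_+^iI_-^j\Big)^{\mu_l}\subset\OOO(O\times Y).
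\]

\begin{prop}\label{C.prop}
This construction is a bijection, on isomorphism classes, from Pfaffian triples to smooth irreducible affine $G$-varieties whose closed orbits are all of class \textup{(C)}. The inverse sends $X$ to $Y=X^N$, where $Y_+$ and $Y_-$ are the sets of $G$-fixed points with $T_xX\approx\Lambda^2V$ and $T_xX\approx\Lambda^2V^\vee$, respectively.
\end{prop}

\begin{proof}
We have $A^G=\OOO(Y/\mu_l)$, and $A$ commutes with \'etale base change on $Y/\mu_l$. We compute it for three basic triples.

(a) If $Y_+=Y_-=\emptyset$, then $\Spec A=G\times^{\Norm_G(N)}Y$.

(b) Let $Y=\K\times\K^d$ with $\zeta(t,s)=(\zeta t,s)$, and let $Y_+=\{t=0\}$, $Y_-=\emptyset$. The algebra $\sum_i\FFF_i^+\otimes I_+^i$ is generated by $t$, $s$ and the entries of $t\eta$. Its invariants are generated by $s$, the entries of $t\eta$, and $t^l=\Pf(t\eta)$. Hence $\Spec A=\Lambda^2V\times\K^d$.

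(c) With the opposite signs, the same argument applied to $t\eta^{-1}$ gives $\Lambda^2V^\vee\times\K^d$.

In each case $y\mapsto(\eta_0,y)$ identifies the given triple with the triple of $\Spec A$. By the Slice Theorem for $\mu_l$, every triple is \'etale locally on $Y/\mu_l$ a basic one. So $A$ is finitely generated, $\Spec A$ is smooth with closed orbits of class (C), and its triple is the given one. It is irreducible because its quotient is connected.

Conversely, let all closed orbits of $X$ be of class (C). Define $(Y,Y_+,Y_-)$ as in the statement, and let $\psi\colon O\times Y\to X$ be the map $(g\eta_0,y)\mapsto gy$. We claim that $Y/\mu_l=X\quot G$, that the triple is Pfaffian, and that $\psi^*$ maps $\OOO(X)$ isomorphically onto $A$. These claims are \'etale local on $X\quot G$. They hold for the local models, since these are among the varieties found in (a)--(c).
\end{proof}

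\subsection{The global classification}

\begin{prop}\label{global.prop}\strut
\begin{enumerate}
\item All closed orbits of $X$ are special if and only if $X$ is one of the varieties \textup{(A)--(D)} of Theorem~\ref{main1}. The case and the data are determined by $X$.
\item If one closed orbit of $X$ is special, then $X$ is degenerate.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By Lemma~\ref{open.lem} we can treat each kind separately. Classes (A) and (C) are settled above. The varieties (B) and (D) clearly have only closed orbits of the corresponding class, so it remains to prove the converse for these two.

In class (B) all closed orbits are fixed points. A smooth affine $G$-variety with this property is a $G$-vector bundle over $X^G\simeq X\quot G$ \cite[(10.3)]{BH}, namely the normal bundle of $X^G$. In class (D), $N$ is the only conjugate of $N$ contained in $H$. Hence $(G\times^HW)^N=\Norm_G(N)\times^HW$. So the natural map $G\times^{\Norm_G(N)}X^N\to X$ is an isomorphism for the local models, and therefore for $X$. Also $Y=X^N$ is determined by $X$.

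(2) The variety $X$ has the same highest weights as its local model. By Lemma~\ref{open.lem} and (1), this model is one of (A)--(D). The varieties (A) are degenerate by Proposition~\ref{XZ.prop}(2). In (B) and (C) all orbits have dimension $\leq\binom n2=\dim U$, so Lemma~\ref{local.lem} applies. In (D) the reductive group $N':=\Norm_G(N)^\circ$ satisfies $\dim G/N'=\dim U$. By the same lemma, $U$ meets a general conjugate of $N'$ nontrivially. All unipotent elements of $N'$ lie in $N$, so $U$ does not act generically freely on the varieties (D).
\end{proof}

\section{Computations}\label{comp.sec}

It remains to study a single closed orbit. A variety and its local model have the same dimension and the same highest weights. So we assume $X=G\times^HW$, and we use the notation of Section~\ref{local.sec}. After conjugating $H$, we may assume that $S$ meets the fiber $W$ in a point $s$. Then $L_0\subset H$, and two computations of $T_sX$ give
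\begin{equation}\label{tangent.eq}
\fg/\fh\oplus W\approx\fu_P\qquad\text{as $L_0$-modules.}
\end{equation}

\subsection{The index}
Let $\fn$ be a simple Lie algebra and $h_\theta$ the coroot of a long root. The \emph{index} of an $\fn$-module $R$ is $\ind R=\ind_\fn R:=\frac12\tr_R(h_\theta^2)$. Restriction to a simple subalgebra multiplies all indices by the same positive integer, the Dynkin index of the subalgebra. Table~\ref{index.tab} collects standard values (see \cite{Dy,AVE}), with $s_m:=2^{\lfloor(m-1)/2\rfloor}$. Modules are listed up to automorphisms of $\fn$. The last column uses the fact that dimension and index increase when a fundamental weight is added to the highest weight.

\begin{table}[ht]
\small
\begin{tabular}{c|c|c|c}
$\fn$ & $\ind\fn$ & $(\dim,\ind)$ of the first modules & other nontrivial simple modules\\ \hline\hline
$\sL_m$, $m\geq3$ & $2m$ & $\K^m$: $(m,1)$; \ $\Lambda^2\K^m$: $(\binom m2,m-2)$ & $\dim>m^2/2$, \ $\ind\geq m$\\ \hline
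$\sP_m$, $m\geq2$ & $m+2$ & $\K^m$: $(m,1)$ & $\dim\geq\binom m2-1$, \ $\ind\geq m-2$\\ \hline
$\sO_m$, $m\geq7$ & $2m-4$ & $\K^m$: $(m,2)$; \ spin: $(s_m,s_m/4)$ & $\dim\geq\binom m2$, \ $\ind\geq2m-4$\\ \hline
$\mathsf G_2,\mathsf F_4$ & $8,18$ & $(7,2)$, $(26,6)$ & larger\\ \hline
$\mathsf E_6,\mathsf E_7,\mathsf E_8$ & $24,36,60$ & $(27,6)$, $(56,12)$, $(248,60)$ & larger
\end{tabular}
\medskip
\caption{Small modules of the simple Lie algebras.}\label{index.tab}
\end{table}

We also need two facts from the same lists.
\begin{enumerate}
\item[(F1)] The simple modules of index $1$ are the natural modules of $\sL_m$ and $\sP_m$. Those of index $2$ are the natural module of $\sO_m$ ($m\geq5$), the spin module of $\sO_7$, and the module $\K^7$ of $\mathsf G_2$.
\item[(F2)] A nonzero module without trivial summands and of dimension $<\ind\fn$ is one of the modules in (F1), or the adjoint module of $\sL_2$.
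\end{enumerate}

For a simple ideal $\fn\subset\fh$ define the integer
\[
\delta(\fn):=\ind_\fn\fn-\ind_\fn W-\tfrac12\ind_\fn\fg .
\]

\begin{lem}\label{trace.lem}\strut
\begin{enumerate}
\item If $\dim L_0>0$, then $\delta(\fn)\geq0$ for some simple ideal $\fn\subset\fh$.
\item Let $\alpha$ be a root of $L$, with corresponding subalgebra $\sL_2\subset\fh$. Let $j_\fn\geq0$ be the Dynkin index of the projection $\sL_2\to\fn$. Then $\sum_\fn j_\fn\delta(\fn)\geq2$. Moreover $\sum_\fn j_\fn\leq2$, and $\sum_\fn j_\fn\leq1$ if $\alpha$ is long.
\end{enumerate}
\end{lem}

\begin{proof}
Let $h$ be the derivative of a nontrivial one-parameter subgroup of $L_0\cap T$, and put $t(R):=\frac12\tr_R(h^2)$. We have $t(\fg)=t(\fl)+2t(\fu_P)$, so \eqref{tangent.eq} gives
\[
t(\fh)-t(W)-\tfrac12t(\fg)=\tfrac12t(\fl).
\]
Write $h=h_0+\sum h_\fn$, with $h_0$ central in $\fh$ and $h_\fn\in\fn$. These components have rational eigenvalues on every $H$-module $R$, and they are orthogonal for its trace form. Hence $t(R)=t_0(R)+\sum j_\fn\ind_\fn R$, where $t_0(R):=\frac12\tr_R(h_0^2)\geq0$. The rational numbers $j_\fn\geq0$ do not depend on $R$, and $j_\fn=0$ only if $h_\fn=0$. We obtain
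\[
\sum j_\fn\delta(\fn)=\tfrac12t(\fl)+t_0(W)+\tfrac12t_0(\fg)\geq0 .
\]
If all $\delta(\fn)$ were negative, then all $j_\fn$ and $t_0(\fg)$ would vanish, forcing $h=0$. This proves (1).

For (2) take the coroot $h=h_\alpha$. Then $h_0=0$, the $j_\fn$ are the Dynkin indices, and $t(\fl)\geq4$. Finally, $\sum j_\fn$ is at most the Dynkin index of this $\sL_2$ in $\fg$, which is $1$ for long and $2$ for short roots.
\end{proof}

\begin{lem}\label{rows.lem}
Assume $\delta(\fn)\geq0$. Put $V':=\fn V$, $m:=\dim V'$ and $k:=n-m$. Then we are in one of the following cases.
\begin{center}
\begin{tabular}{c|c|c|c|c}
 & $G$ & $\fn$ & $\delta(\fn)+\ind W$ & $\dim G/\Norm_G(\fn)$\\ \hline\hline
\textup{(a)} & $\SL_n$ & $\sL(V')$, $m\geq3$ & $m-k$ & $2km$\\ \hline
\textup{(b)} & $\SL_n$ & $\sP(V')$, $m\geq4$ & $2-k$ & $2km+\binom m2-1$\\ \hline
\textup{(c)} & $\Sp_n$ & $\sP(V')$ & $m-l+1$ & $km$\\ \hline
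\textup{(d)} & $\Spin_n$ & $\sO(V')$, $m\geq8$ & $m-k-2$ & $km$\\ \hline
\textup{(e)} & $\Spin_n$ & $\sL_a$, $V'=\K^a\oplus(\K^a)^\vee$ & $2-k$ & $km+a(a-1)$
\end{tabular}
\end{center}
\end{lem}

\begin{proof}
Let $i$ be the Dynkin index of $\fn$ in $\fg$. Put $c:=\ind_\fg\fg$, which is $2n$, $n+2$ or $2n-4$. The assumption gives $\ind\fn\geq ic/2$. Also $\ind V'=i$ for $\SL_n$ and $\Sp_n$, and $\ind V'=2i$ for $\Spin_n$.

Suppose $i\geq2$. Then $\ind\fn\geq c>\max(m,4)$. By (F2), $V'$ is one of the simple modules of index $2$. This excludes $\Spin_n$. These modules are orthogonal, which excludes $\Sp_n$. They satisfy $\ind\fn<2m$, which excludes $\SL_n$. So $i=1$.

For $\SL_n$ and $\Sp_n$, (F1) now gives (a)--(c). For $\Spin_n$ the module $V'$ is orthogonal of index $2$, and $\ind\fn\geq n-2\geq11$. This rules out $\mathsf G_2$ and $\sO_j$ for $j\leq7$. It also rules out $\sP_a$ acting on $\K^a\oplus\K^a$, which would need $a+2\geq\max(2a-2,11)$. Only (d) and (e) remain. The last two columns are direct calculations.
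\end{proof}

In the cases (a), (c) and (d) we call $W$ \emph{standard} if all its nontrivial simple $\fn$-submodules are $V'$ or $V'^\vee$. Let $\nu$ be the number of these summands. If $W$ is standard and $m>n/2$, then the orbit $G/H$ is of class (A) exactly when
\begin{equation}\label{range.eq}
2k+\nu\leq n-2\ \text{ in (a)},\qquad k+\nu\leq l-1\ \text{ in (c)},\qquad 2(k+\nu)\leq n-3\ \text{ in (d)}.
\end{equation}

\subsection{Closed orbits of degenerate varieties}

\begin{prop}\label{special.prop}
If $X=G\times^HW$ is degenerate, then the orbit $G/H$ is special.
\end{prop}

\begin{proof}
First assume that $\delta(\fn)\geq2$ for some $\fn$. We go through Lemma~\ref{rows.lem}.

In case (a) we have $\ind W\leq m-k-2$. If $W$ is standard, then \eqref{range.eq} holds. Otherwise Table~\ref{index.tab} forces $k=0$ and $W\approx\Lambda^2V$ or $\Lambda^2V^\vee$, which is class (B) or (C).

In the cases (b) and (e) we get $k=0$ and $\ind W=0$. These are the classes (C) and (D).

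In case (c) we have $m>l$ and $\ind W\leq m-l-1<m-2$. So $W$ is standard and \eqref{range.eq} holds.

In case (d) we have $\ind W\leq m-k-4\leq\min(m-4,2m-17)<s_m/4$, since $n\geq13$. Again $W$ is standard and \eqref{range.eq} holds.

\smallskip
Now assume that $\delta(\fn)\leq1$ for all $\fn$, and let $\alpha$ be a simple root of $L$. By Lemma~\ref{trace.lem}(2), all roots of $L$ are short, $\sum j_\fn=2$, and $\delta(\fn)=1$ whenever $j_\fn>0$.

Let $G=\Sp_{2l}$. An ideal with $j_\fn>0$ satisfies $m=l+\ind_\fn W$. If there are two such ideals, then their spaces $V'$ are orthogonal. So both have $m=l$ and act trivially on $W$, which is class (D). If there is only one, then $h_\alpha\in\fn$, and $W$ is standard because $m-l<m-2$. Then $h_\alpha$ has only the eigenvalues $0,\pm1$ on $\fg/\fh\oplus W$. But $\alpha=\varepsilon_i-\varepsilon_{i+1}$ for some $i$, and the long root $2\varepsilon_i$ gives the eigenvalue $2$ on $\fu_P$. This contradicts \eqref{tangent.eq}.

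Let $G=\Spin_{2l+1}$, and take $\fn$ with $j_\fn>0$. Under the $\sL_2$ of $\alpha$, the module $V$ has exactly one nontrivial summand. In case (e) we would have $k=1$ and $\fh\subset\mathfrak{gl}_a$, so these summands would come in pairs. Hence we are in case (d), with $\ind W=m-k-3$. The central element $\alpha^\vee(-1)\in L_0$ acts trivially on $S$, hence on $X$. It acts by $-1$ on the spin modules of $\Spin(V')$. So $W$ is standard, and $2(k+\nu)=n-3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Apply Proposition~\ref{special.prop} to all local models of $X$, and use Proposition~\ref{global.prop}.
\end{proof}

\subsection{The invariant $e_G$}

\begin{proof}[Proof of Theorem~\ref{main2}]
Suppose that $X=G\times^HW$ is not degenerate. We show that $\dim X\geq e_G$. The orbit $G/H$ is not special, by Proposition~\ref{global.prop}(2). If $L_0$ is finite, then $\dim X\geq\dim B\geq e_G$ by Lemma~\ref{local.lem}. Otherwise Lemma~\ref{trace.lem}(1) gives an ideal $\fn$ as in Lemma~\ref{rows.lem}, and
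\[
\dim X\geq\dim G/\Norm_G(\fn)+\dim W .
\]

\textbf{(Cases (a) and (b))} Here $k\leq m$. First consider (a) with $W$ standard, so that $\dim X\geq m(2k+\nu)$. This is $\geq n^2/2$ if $m=k$. If $m>k$, then \eqref{range.eq} fails, and $\dim X\geq(n^2-1)/2$.

In the remaining situations $\dim X\geq2km+\binom m2-1$. For $k\geq1$ this number equals
\[
\tbinom n2-1+\big(m+(m-1)+\dots+(m-k+1)\big)\ \geq\ \tbinom n2+n-2\ \geq\ n^2/2 .
\]
Let $k=0$, and recall that the orbit is not special. In (b), $W$ is then nontrivial. In (a), $W$ contains a module from the last column of Table~\ref{index.tab}, or an exterior square together with another nontrivial summand. In each case $\dim X\geq n^2/2$.

\smallskip
\textbf{(Case (c))} Suppose first that $\fh$ has an ideal $\sP(V')$ with $m>l$. We work with this ideal and do not use its $\delta$. If $W$ is standard, then \eqref{range.eq} fails, and $\dim X\geq m(k+\nu)\geq(l+1)l$. Otherwise
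\[
\dim X\geq km+\tbinom m2-1=ml+\tfrac12m(k-1)-1 .
\]
This is $\geq ml$ for $k\geq2$. For $k=0$ it is $2l^2-l-1\geq l(l+1)$, as $l\geq3$.

If there is no such ideal, then $m\in\{l-1,l\}$. So $k\geq4$ and $km+k=l(l+1)$. Write $\fh=\fn\oplus\fh'$ with $\fh'\subset\sP_k$. A proper reductive subgroup of $\Sp_k$ has codimension $\geq2k-4\geq k$ \cite[Theorem~1.6]{KRZ}. Hence we are done unless $\fh'=\sP_k$. In that case $k=m=l$. As the orbit is not of class (D), $\fh$ acts nontrivially on $W$, and so $\dim W\geq k$.

\smallskip
\textbf{(Case (d))} Here $m\geq(n+2)/2$. If $W$ is standard, then \eqref{range.eq} fails, and $\dim X\geq m(k+\nu)\geq(n^2-4)/4$. Otherwise $W$ contains a spin module, since $\ind W<2m-4$. From $m-k\leq\min(m,2m-13)$ we get $(m-k)^2\leq4s_m$. Therefore $\dim X\geq km+s_m\geq n^2/4$.

\smallskip
\textbf{(Case (e))} For $k=0,1,2$ we have $e_G=a^2-1$, $a^2+a$, $a^2+2a$, while $\dim G/\Norm_G(\fn)=a^2-a$, $a^2+a$, $a^2+3a$. For $k=0$ the orbit is not of class (D), so $\dim W\geq a$.

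\smallskip
Finally, the spaces $G/H$ of Table~\ref{bounds.tab} are smooth and affine of dimension $e_G$. They are clearly not of class (B), (C) or (D). They are not of class (A) either: if $H$ has a normal subgroup $G(V')$ with $\dim V'>n/2$ at all, then \eqref{range.eq} fails. By Proposition~\ref{special.prop} they are not degenerate.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{main.cor}]
For $n\geq7$ we have $3n-3\leq\binom n2-1<e_G$, and the varieties (B) and (C) have dimension $\geq\binom n2-1$. So $X\simeq X(Z)$ with $(Z,\beta)$ admissible of some type $(p,q)$. The tangent space at a point of a closed orbit shows that $\dim X\geq(n-\min(p,q))(p+q)$. This is $\geq3n-3$ for $p+q=3$, and $\geq4n-8\geq3n-3$ for $4\leq p+q\leq n-2$. Hence $p+q\leq2$. If $pq=0$, then $Q=0$ and $\Gamma$ acts freely on $Z$, so $X=M\times^\Gamma Z$ is a vector bundle over $Z/\Gamma=X\quot G$. Otherwise the type is $(1,1)$.
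\end{proof}

\begin{thebibliography}{KRZ}

\bibitem[AVE]{AVE} E.~M. Andreev, E.~B. Vinberg and A.~G. Elashvili, \emph{Orbits of greatest dimension in semi-simple linear Lie groups}, Funct. Anal. Appl. \textbf{1} (1967), 257--261.

\bibitem[Ar]{Ar} I.~V. Arzhantsev, \emph{On actions of reductive groups with one-parameter family of spherical orbits}, Sb. Math. \textbf{188} (1997), 639--655.

\bibitem[BH]{BH} H. Bass and W. Haboush, \emph{Linearizing certain reductive group actions}, Trans. Amer. Math. Soc. \textbf{292} (1985), 463--482.

\bibitem[BK]{BK} Y. Benoist and T. Kobayashi, \emph{Tempered homogeneous spaces III}, J. Lie Theory \textbf{31} (2021), 833--869.

\bibitem[BLV]{BLV} M. Brion, D. Luna and Th. Vust, \emph{Espaces homog\`enes sph\'eriques}, Invent. Math. \textbf{84} (1986), 617--632.

\bibitem[Da]{Da} M. Davis, \emph{Multiaxial actions on manifolds}, Lecture Notes in Math. \textbf{643}, Springer, 1978.

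\bibitem[Dy]{Dy} E.~B. Dynkin, \emph{Semisimple subalgebras of semisimple Lie algebras}, Mat. Sbornik \textbf{30} (1952), 349--462.

\bibitem[HH]{HH} W.-C. Hsiang and W.-Y. Hsiang, \emph{Differentiable actions of compact connected classical groups I}, Amer. J. Math. \textbf{89} (1967), 705--786.

\bibitem[KVS]{KVS} F. Knop and B. Van Steirteghem, \emph{Classification of smooth affine spherical varieties}, Transform. Groups \textbf{11} (2006), 495--516.

\bibitem[KRZ]{KRZ} H. Kraft, A. Regeta and S. Zimmermann, \emph{Small $G$-varieties}, Canad. J. Math. \textbf{76} (2024), 173--215. Numbering as in arXiv:2009.05559.

\bibitem[KS]{KS} H. Kraft and G.~W. Schwarz, \emph{Reductive group actions with one-dimensional quotient}, Publ. Math. IH\'ES \textbf{76} (1992), 1--97.

\bibitem[La]{La} K. Langlois, \emph{On the classification of normal $G$-varieties with spherical orbits}, Ann. Fac. Sci. Toulouse Math. \textbf{29} (2020), 271--334.

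\bibitem[Lu]{Lu} D. Luna, \emph{Slices \'etales}, M\'em. Soc. Math. France \textbf{33} (1973), 81--105.

\bibitem[Pa]{Pa} D.~I. Panyushev, \emph{Complexity and rank of homogeneous spaces}, Geom. Dedicata \textbf{34} (1990), 249--269.

\end{thebibliography}

\end{document}
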